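# Temperature Dependence of the Magnetic Field Effect on Polarization Echoes in Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic field dependence of polarization echoes in glasses is attributed to nuclear quadrupoles. Its relative size was found to decrease on warming, which was not expected in that model. We show that such a decrease follows from the model once ordinary spectral diffusion is included. The calculation holds for any nuclear spin, any finite cluster of nuclei, any change of the field gradient between the wells, and pulses of finite length. For weak pulses and a uniform elastic coupling, the field $B_0$ in the saturation law $1-B_0^2/B^2$ is, up to its scale, a universal function of the echo amplitude. If dephasing reduces the echo by a factor $\rho$, then $B_0$ is reduced by a factor between $\rho$ and $\rho^{1/3}$, and both exponents are optimal. At every field the relative effect finally vanishes as the square of the echo amplitude. We also obtain the exact low-field line shape at long delay times.

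## I. Introduction

At millikelvin temperatures the two-pulse polarization echo of several non-magnetic glasses changes strongly in weak magnetic fields [1]. Ludwig, Nagel, Hunklinger and Enss [2] compared four glasses under a variety of conditions. They concluded that the effect is caused by tunneling particles with a nuclear quadrupole moment, as proposed by Würger, Fleischmann and Enss [3]. Experiments on deuterated glycerol confirmed this interpretation [4] and turned the effect into a probe of the tunneling motion [5].

One observation of Ref. [2] did not fit. The nuclear splittings are far smaller than $k_{\rm B}T$, so the relative effect should apparently be independent of temperature. In a barium aluminosilicate glass (BAS), however, it was smaller at 56 mK than at 20 mK, while the shape of the curve was preserved. The authors suggested that systems with and without quadrupolar nuclei might dephase differently. A temperature dependence was later obtained in a competing model based on the Aharonov–Bohm phase [6].

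The quadrupole theory was developed further by Würger [7], by Parshin [8], and by Shumilin and Parshin [9]. The general formula of Refs. [8,9] treats one nucleus to second order in the change of its field gradient. Its modulation factor contains no temperature and is proportional to the squared asymmetry of the tunneling system. Separately, Burin et al. [10] described the decay of echoes without nuclear spins and emphasized that nearly symmetric systems survive longest.

In this paper we combine these two known facts and work out their consequences without assuming a weak nuclear coupling. The main results are the universal temperature law (18), (19) and the square law (22), (23). To our knowledge both are new, and neither needs a second class of tunneling systems. We also derive the high-field law with its coefficient and a controlled error, and we replace the approximate low-field formula used in Ref. [2] by an exact one.

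## II. Theoretical Background

This section fixes the model to which all later statements refer. We set $\hbar=1$.

### A. Tunneling Model

A tunneling system with asymmetry $\Delta$ and tunnel splitting $\Delta_0$ has the energy $E=(\Delta^2+\Delta_0^2)^{1/2}$. In terms of $u=\Delta/E\in[-1,1]$, the standard distribution [11] is

$$
\overline P\,\frac{d\Delta\,d\Delta_0}{\Delta_0}=\overline P\,\frac{dE\,du}{1-u^2}. \tag{1}
$$

The transition dipole along the microwave field is proportional to $\lambda=\sqrt{1-u^2}\,|\cos\Theta|$, where $\Theta$ is the angle between dipole and field.

### B. Coupling to Nuclear Moments

Let the system contain nuclei $n=1,\dots,N$ with spins $I_n\ge1$ and gyromagnetic ratios $\gamma_n\neq0$. Nucleus $n$ has the quadrupole Hamiltonian $Q_n^{\rm L}$ in one well and $Q_n^{\rm R}$ in the other. Both are arbitrary real traceless quadratic forms in its spin operators.

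Since $E$ is much larger than all nuclear energies, we keep only the part of the coupling that is diagonal in the two tunneling levels. In the upper and lower level the nuclei then evolve with

$$
H_\pm=H_0\pm uW, \tag{2}
$$

$$
H_0=\sum_n\Big[\tfrac12(Q_n^{\rm L}+Q_n^{\rm R})-\gamma_nBI_{nz}\Big],\qquad
W=\sum_nW_n,\quad W_n=\tfrac12(Q_n^{\rm L}-Q_n^{\rm R}).
$$

The nuclei are unpolarized, and their mutual interaction is neglected. We write $d$ for the dimension of the nuclear space and ${\rm tr}=d^{-1}{\rm Tr}$.

The number of nuclei, their species and their quadrupole Hamiltonians may vary from system to system. We assume that these data are bounded and that they, together with $\Theta$, are distributed independently of $u$ and $E$.

### C. Spectral Diffusion

Thermal transitions of neighboring systems shift $\Delta$, and hence shift $E$ by $u\,\delta\Delta$ [12,13]. For an interaction proportional to $r^{-3}$ the echo acquires the phase $u\sum_iZ_i/r_i^3$. The $Z_i$ are independent, symmetrically distributed variables that contain the histories of the neighbors. For random positions with density $n_0$, the mean phase factor is

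$$
\exp\Big\{-n_0\!\int\! d^3r\;{\mathbb E}\Big[1-\cos\frac{uZ}{r^3}\Big]\Big\}=e^{-s|u|},
\qquad s=\frac{2\pi^2}{3}\,n_0\,{\mathbb E}|Z| . \tag{3}
$$

The parameter $s$ grows with the temperature $T$ and the delay time $t_{12}$. Its explicit form will not be needed.

We take $s$ to be independent of $B$, and we neglect energy relaxation and spectral diffusion during the pulses. Except in Sec. IV A 4, all resonant systems have the same elastic coupling and therefore the same $s$.

## III. Method of Calculation

### *1. Integrated Echo Amplitude*

We consider two rectangular pulses with lengths $t_{{\rm p}1},t_{{\rm p}2}$ and nominal areas $\varphi_1,\varphi_2$. Their centers are separated by $t_{12}$, and the gap between them is $t_{\rm g}>t_{{\rm p}1}+t_{{\rm p}2}$. The length of the whole sequence is $t_{\rm m}=t_{\rm g}+t_{{\rm p}1}+t_{{\rm p}2}$. In the rotating-wave approximation, a system with detuning $\nu$ has during pulse $i$ the Hamiltonian

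$$
H=\frac\nu2\sigma_z+H_0+uW\sigma_z+\frac{\lambda\varphi_i}{2t_{{\rm p}i}}\sigma_x .
$$

Let $U_i^{\sigma\sigma'}$, with $\sigma,\sigma'=\pm$, be the blocks of the pulse propagators. They act on the nuclei. The echo is emitted by the coherence that the first pulse creates and the second reverses,

$$
Y(\nu)=e^{-i\nu t_{\rm g}}\,U_2^{-+}e^{-iH_+t_{\rm g}}
\big[U_1^{++}(U_1^{-+})^\dagger-U_1^{+-}(U_1^{--})^\dagger\big]e^{iH_-t_{\rm g}}(U_2^{+-})^\dagger . \tag{4}
$$

As in Ref. [2], we consider the in-phase signal integrated over time,

$$
S={\rm Re}\Big\{-i\lambda\int_0^\infty\!dt\int\frac{d\nu}{2\pi}\,e^{i\nu t}\,
{\rm tr}\big[e^{-iH_-t}Y(\nu)e^{iH_+t}\big]\Big\}. \tag{5}
$$

We expand the $U_i$ in their convergent Dyson series in the driving field. Each term depends on $\nu$ through a factor $e^{-i\nu t_{\rm e}}$ with $|t_{\rm e}-t_{\rm g}|\le t_{{\rm p}1}+t_{{\rm p}2}$. Since $t_{\rm e}>0$, the two integrals in (5) simply set $t=t_{\rm e}$.

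Let $|j\pm\rangle$ and $\varepsilon_j^\pm$ be the eigenstates and eigenvalues of $H_\pm$, and let $M_{jk}=\langle j{+}|k{-}\rangle$. Summing the series again gives

$$
S={\rm Re}\Big\{-\frac{i\lambda}{d}\sum_{jk}M_{jk}\,
\langle k{-}|Y(\varepsilon_k^--\varepsilon_j^+)|j{+}\rangle\Big\}. \tag{6}
$$

Integration thus selects the resonant transitions, as is familiar from pulsed spin resonance. Without nuclei, (6) reduces to

$$
S=f(\lambda)=\lambda\sin(\lambda\varphi_1)\sin^2(\lambda\varphi_2/2). \tag{7}
$$

### *2. Weak Pulses*

By weak pulses we mean the lowest order in the driving field, which is the third. The first pulse acts once, at a time $t_1$, and the second acts at $t_2$ and $t_3$. With $\tau=t_2-t_1$ and $\tau'=t_3-t_1$, emission occurs at $t_1+\tau+\tau'$. Hence $S=\frac14\varphi_1\varphi_2^2\lambda^4[1-\delta(u)]$, where

$$
1-\delta(u)={\rm Re}\,\big\langle{\rm tr}\,e^{-iH_-\tau'}e^{-iH_+\tau}e^{iH_-\tau'}e^{iH_+\tau}\big\rangle_{\rm p}. \tag{8}
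$$

In the average $\langle\cdot\rangle_{\rm p}$ the three times are independent and uniform within their pulses. For $\tau=\tau'$ the trace is Mims' envelope modulation factor [14]. Equivalently,

$$
\delta(u)=\tfrac12\big\langle{\rm tr}\,K^\dagger K\big\rangle_{\rm p},\qquad
K=[e^{-iH_+\tau},e^{-iH_-\tau'}]. \tag{9}
$$

Thus $\delta\ge0$ and $\delta(0)=0$. Moreover $\delta$ is even, because reversing $u$ amounts to exchanging $t_2$ and $t_3$.

### *3. Ensemble Average*

We denote by an overbar the average over nuclear data and orientations, weighted with $\cos^4\Theta$. From (1), (3) and (8), the echo amplitude for weak pulses is

$$
A(B)=A_0\tanh\!\Big(\frac{E}{2k_{\rm B}T}\Big)\,a(s)\,[1-C(B)],\qquad
C(B)=\big\langle\overline{\delta(u)}\big\rangle_s . \tag{10}
$$

Here $\langle\cdot\rangle_s$ is the average with density $(1-u^2)e^{-su}/m_0$ on $[0,1]$, and

$$
m_k(s)=\int_0^1u^k(1-u^2)e^{-su}du,\qquad
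a(s)=\tfrac32m_0=\frac{3}{2s^3}\big[s^2-2+2(1+s)e^{-s}\big]. \tag{11}
$$

We call $a$ the reduced amplitude. It decreases from $a(0)=1$ to zero.

We shall see that $C\to0$ at high fields. Therefore $C=1-A(B)/A(\infty)$ is the relative magnetic field effect, which we call the contrast. Pulses are weak unless stated otherwise.

## IV. Results and Discussion

### A. High Magnetic Fields

#### *1. Saturation Law*

We begin with Larmor frequencies that are large compared with the quadrupole splittings and with $1/t_{{\rm p}2}$, but small compared with $k_{\rm B}T$ and $E$. In this range

$$
C(B)=\frac{B_0^2}{B^2}\big[1+O(B^{-1})\big],\qquad
B_0^2=\overline{b^2}\,\langle u^2\rangle_s, \tag{12}
$$

where

$$
b^2=\sum_n\frac{8}{\gamma_n^2(2I_n+1)}\sum_{m\ne m'}\frac{|\langle m|W_n|m'\rangle|^2}{(m-m')^2}. \tag{13}
$$

The $|m\rangle$ are Zeeman states, and we assume $\overline{b^2}>0$. The error bound is independent of $T$ and $t_{12}$. The operator $W$ need not be small compared with the mean quadrupole splitting or with $1/t_{12}$.

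To prove this, note that the levels of each single nucleus are non-degenerate at high field. Its overlap matrix is therefore analytic in $u$ and $1/B$, and it is the unit matrix at $u=0$. First-order perturbation theory in $1/B$ gives, for $m\neq m'$,

$$
\langle m{+}|m'{-}\rangle=\frac{2u\langle m|W_n|m'\rangle}{\gamma_nB(m'-m)}+O(uB^{-2}).
$$

We choose the diagonal overlaps positive, so that unitarity fixes them. The full matrix is the tensor product of these matrices, and we split it as $M=D+G+G'$:

- $D$ is the diagonal part, with entries $D_j$.
- $G=O(uB^{-1})$ changes the quantum number of exactly one nucleus.
- $G'=O(u^2B^{-2})$ changes those of at least two nuclei.

Unitarity yields $1-D_j=O(u^2B^{-2})$ and

$$
\frac1d\sum_j(1-D_j)=\frac{u^2b^2}{4B^2}+O(u^2B^{-3}). \tag{14}
$$

The trace in (8) equals

$$
\frac1d\sum_{jj'kk'}M_{jk}^*M_{jk'}M_{j'k'}^*M_{j'k}\,
e^{-i(\varepsilon_j^+-\varepsilon_{j'}^+)\tau-i(\varepsilon_k^--\varepsilon_{k'}^-)\tau'} .
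$$

The indices form a closed loop, so no term has exactly one off-diagonal factor. Terms with three or four such factors, or with a factor from $G'$, are $O(u^2B^{-3})$.

Consider a term with exactly two off-diagonal factors, both from $G$. Its indices take two values, which differ in one nucleus. It cannot have both $j=j'$ and $k=k'$, since all four factors would then be off-diagonal. At least one of its two frequencies is therefore of order $B$. The average over $t_2$ or $t_3$ supplies a further factor $O(B^{-1})$, whatever the value of $t_{12}$.

Up to $O(u^2B^{-3})$, only $d^{-1}\sum_jD_j^4$ remains. With (14) we obtain $\delta=u^2[b^2B^{-2}+O(B^{-3})]$, which proves (12).

Suppose that the orientation of each $W_n$ is random and uncorrelated with the dipole. Each of its five components $m-m'=0,\pm1,\pm2$ then carries on average one fifth of ${\rm tr}\,W_n^2$, and

$$
\overline{b^2}=\overline{\sum_n\gamma_n^{-2}\,{\rm tr}\,(Q_n^{\rm L}-Q_n^{\rm R})^2}. \tag{15}
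$$

The power $B^{-2}$ and its origin in the off-diagonal overlaps were found in Ref. [3]. In Ref. [9] it is obtained for instantaneous pulses by replacing a factor $\sin^4$ by its mean. For a given $u$, that procedure yields $3/2$ times the coefficient found here for pulses longer than the Larmor period.

#### *2. Electric Field Dependence*

The saturation law extends to arbitrary fixed pulse areas in the form

$$
S=f(\lambda)-\lambda f'(\lambda)\,\frac{u^2b^2}{4B^2}+O(\lambda B^{-3}), \tag{16}
$$

again uniformly in $t_{12}$. The error is integrable with the weight (1).

To see this, let $U^D$ be a pulse propagator with $M$ replaced by $D$. It describes independent two-level systems labeled by $j$. Duhamel's formula gives $U-U^D=O(B^{-1})$ for every $\nu$. There are three kinds of terms in (6).

(i) If $M_{jk}$ belongs to $G'$, the accompanying element of $Y$ is off-diagonal and hence $O(B^{-1})$. The term is $O(\lambda B^{-3})$.

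(ii) If $M_{jk}$ belongs to $G$, the detuning is of order $B$. All blocks $U^{\pm\mp}$ are then $O(B^{-1})$. Each term of (4) contains three of them, so the contribution is $O(\lambda B^{-4})$.

(iii) If $j=k$, the detuning is bounded. Let $V(t)$ be the part of the drive containing $G+G'$, in the interaction picture defined by $U^D$. Its elements from $G$ oscillate at frequencies of order $B$, so $\int_0^tV\,dt'=O(B^{-2})$. The interaction-picture propagator obeys the exact identity

$$
\tilde U(t_{\rm p},0)=1-i\int_0^{t_{\rm p}}\!V\,dt-\int_0^{t_{\rm p}}\!dt\,\tilde U(t_{\rm p},t)V(t)\int_0^t\!V(t')\,dt' .
$$

The last term is $O(B^{-3})$. The middle term is $O(B^{-2})$ and off-diagonal in the nuclear label, so it must occur twice to contribute to a diagonal element of $Y$. We may therefore replace $U$ by $U^D$ with an error $O(B^{-3})$.

Altogether $S=d^{-1}\sum_jf(\lambda D_j)+O(\lambda B^{-3})$, and (16) follows from (14). At high fields the nuclei thus act only by reducing the transition dipole.

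#### *3. Temperature Dependence*

In Ref. [2], $B_0$ was interpreted as the field at which the Zeeman and quadrupole energies are equal. According to (12) it is not a material constant, because it contains

$$
\langle u^2\rangle_s=\frac{m_2}{m_0}
=\frac{2}{s^2}\,\frac{s^2-12+(s^3+5s^2+12s+12)e^{-s}}{s^2-2+2(1+s)e^{-s}} . \tag{17}
$$

Equations (11) and (17) give $B_0/B_0(s{=}0)$ as a function of $a$ without any parameter. The local exponent of this curve obeys

$$
\zeta(s)=\frac{d\ln B_0}{d\ln a}\quad\text{increases strictly from }\zeta(0)=\tfrac13\text{ to }\zeta(\infty)=1 . \tag{18}
$$

Consider two measurements with the same pulses and frequency, at temperatures $T_1$ and $T_2$. The delay times may differ. Let the second be the more strongly dephased one. Integration of (18) gives

$$
\boxed{\;\rho<\frac{B_0(T_2)}{B_0(T_1)}<\rho^{1/3},\qquad
\rho=\frac{A(\infty,T_2)\,\coth(E/2k_{\rm B}T_2)}{A(\infty,T_1)\,\coth(E/2k_{\rm B}T_1)}<1 .\;} \tag{19}
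$$

This relation contains only measurable quantities. It is independent of the nuclei and of the dynamics of the neighbors, and by (18) neither exponent can be improved. In particular, the high-field contrast must decrease whenever spectral diffusion reduces the echo.

We now prove (18). From $dm_k/ds=-m_{k+1}$ we have

$$
2\zeta=\frac{m_0m_3}{m_1m_2}-1 .
$$

We write both products as symmetrized double integrals and substitute $u_{1,2}=z(1\pm y)/2$ with $0\le y\le1$. The Jacobian is proportional to $z$, and

$$
u_1^3+u_2^3=\tfrac14z^3(1+3y^2),\qquad u_1^2u_2+u_1u_2^2=\tfrac14z^3(1-y^2).
$$

Hence

$$
\zeta=\frac{2q}{1-q}, \tag{20}
$$

where $q$ is the mean of $y^2$ for the density proportional to $z^4e^{-sz}(1-u_1^2)(1-u_2^2)$ on the region $u_1\le1$.

Let $q_z$ be the mean of $y^2$ at fixed $z$. It does not depend on $s$. We have

$$
\ln\big[(1-u_1^2)(1-u_2^2)\big]=-\sum_{k\ge1}\frac{(z/2)^{2k}}{k}\big[(1+y)^{2k}+(1-y)^{2k}\big],
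$$

and each bracket on the right increases strictly with $y$. For $z'>z$, the ratio of the conditional densities of $y$ at $z'$ and at $z$ therefore decreases strictly wherever it is nonzero. The two densities cross once, so $q_{z'}<q_z$. It follows that $dq/ds=-{\rm Cov}(z,q_z)>0$.

At $s=0$ we have $m_k=2/[(k+1)(k+3)]$, which gives $\zeta=1/3$. For $s\to\infty$ the variable $z$ concentrates at zero, where $y$ is uniform. Then $q\to1/3$ and $\zeta\to1$. This completes the proof.

By (18), $\ln B_0$ is a strictly concave function of $\ln a$. A chord of given horizontal length $|\ln\rho|$ is therefore located uniquely by its slope. In principle, the two ratios in (19) determine both values of $s$, and with them the microscopic quantity (15), without a model of the neighbors.

#### *4. Distribution of Elastic Couplings*

Burin et al. [10] found that the echo decay in BK7 calls for a spread of elastic couplings. In their description $s$ is replaced by $\xi s$, where $\xi$ has a density proportional to $\xi^4e^{-5\xi^2/2}$. We take $\xi$ to be independent of the other parameters. Then (12) holds with $m_k$ replaced by $\tilde m_k(s)={\mathbb E}\,m_k(\xi s)$.

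The bound $B_0(T_2)/B_0(T_1)\ge\rho$ survives for *every* distribution of $\xi>0$. To show this, let $h(s)=s\langle u\rangle_s$. It is the mean of $v$ for the density proportional to $(1-v^2/s^2)e^{-v}$ on $[0,s]$. By the crossing argument used above, $h$ increases with $s$, whereas $m_2/m_0$ decreases. Using first $\zeta<1$ and then Chebyshev's inequality for oppositely ordered functions, we get

$$
-\frac{d\ln\tilde m_2}{d\ln s}=\frac{{\mathbb E}[m_2(1+2\zeta)h]}{{\mathbb E}\,m_2}
\le3\,\frac{{\mathbb E}[m_2h]}{{\mathbb E}\,m_2}
\le3\,\frac{{\mathbb E}[m_0h]}{{\mathbb E}\,m_0}=-3\,\frac{d\ln\tilde m_0}{d\ln s}.
$$

All functions inside the averages are evaluated at $\xi s$. Thus $B_0^2/a^2\propto\tilde m_2/\tilde m_0^3$ cannot decrease with $s$, as claimed.

For the distribution of Ref. [10], $B_0$ also remains strictly decreasing. The function $R(v)={\mathbb E}\,e^{-\xi v}$ is log-concave in $\ln v$, since in this variable it is a convolution of log-concave functions [15]. Hence $r(v)=-vR'(v)/R(v)$ is non-decreasing. It is analytic and not constant, so it increases strictly. Consequently

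$$
\frac{d\langle u^2\rangle}{d\ln s}=-{\rm Cov}\big(u^2,r(su)\big)<0 .
$$

For large $s$ we have $s^{k+1}\tilde m_k\to k!\,{\mathbb E}\,\xi^{-k-1}$, which gives $\langle u^2\rangle/a^2\to\pi/2$. Thus $B_0$ again becomes proportional to $a$. We have not proved the sharper upper bound $\rho^{1/3}$ in this case.

### B. Arbitrary Magnetic Fields

We return to a uniform elastic coupling. Let $W_{jk}$ and $\omega_{jk}$ be the matrix elements of $W$ and the level differences in the eigenbasis of $H_0$, and define

$$
\kappa(B,t_{12})=\frac{32}{d}\sum_{\omega_{jk}\ne0}\frac{|W_{jk}|^2}{\omega_{jk}^2}
\Big\langle\sin^2\frac{\omega_{jk}\tau}{2}\,\sin^2\frac{\omega_{jk}\tau'}{2}\Big\rangle_{\rm p}. \tag{21}
$$

For one nucleus and $\tau=\tau'$ this is the coefficient of Refs. [8,9]. At all fields, temperatures and coupling strengths,

$$
0\le C\le\Big(\frac{8t_{\rm m}a}{3}\Big)^2\,\overline{{\rm tr}\,W^2},\qquad
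\big|C-\overline\kappa\,\langle u^2\rangle_s\big|\le\Big(\frac{8t_{\rm m}a}{3}\Big)^4\,\overline{{\rm tr}\,W^4}. \tag{22}
$$

Equations (11) and (17) give $\langle u^2\rangle_s=\frac89a^2+O(a^4)$. When the temperature is raised at fixed delay time, it follows that

$$
\boxed{\;C(B,T)=\tfrac89\,\overline\kappa(B,t_{12})\,a^2+O(a^4),\;} \tag{23}
$$

uniformly in $B$. The contrast vanishes as the square of the reduced amplitude, while its field dependence approaches a fixed pattern. That pattern is the one given by second-order theory, even if the nuclear coupling is strong.

For the proof we differentiate (8) with respect to $u$. Each derivative inserts a factor $\pm iW$ somewhere along a total time $2(\tau+\tau')\le4t_{\rm m}$. Hölder's inequality for traces gives

$$
|\delta^{(k)}(u)|\le(4t_{\rm m})^k\,{\rm tr}\,|W|^k . \tag{24}
$$

With $\varepsilon_j$ the eigenvalues of $H_0$, the commutator in (9) is, to first order in $u$,

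$$
K_{jk}=-\frac{2uW_{jk}}{\omega_{jk}}\big(e^{-i\varepsilon_j\tau}-e^{-i\varepsilon_k\tau}\big)\big(e^{-i\varepsilon_j\tau'}-e^{-i\varepsilon_k\tau'}\big),
$$

and it vanishes to this order for $\omega_{jk}=0$. Thus $\delta''(0)=2\kappa$. Since $\delta$ is even and $\delta(0)=0$, Taylor's theorem yields

$$
\delta\le\frac{(4t_{\rm m}u)^2}{2!}\,{\rm tr}\,W^2,\qquad
|\delta-\kappa u^2|\le\frac{(4t_{\rm m}u)^4}{4!}\,{\rm tr}\,W^4 .
$$

It remains to bound the moments of $u$, for which we use a standard failure-rate argument [16]. Let $F(v)$ be the probability that $u>v$. The inequality $1-(v+v')^2\le(1-v^2)(1-v'^2)$ for $v,v'\ge0$ implies

$$
F(v)\le(1-v^2)e^{-sv}=-m_0F'(v).
$$

Hence $F(v)\le e^{-v/m_0}$ and $\langle u^k\rangle_s\le k!\,m_0^k=k!\,(2a/3)^k$. This proves (22).

For pulses of finite length, every average in (21) is positive. The leading term of (23) therefore vanishes only if $W$ commutes with $H_0$ in almost all systems.

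The square law does not require weak pulses. In the Dyson series of Sec. III, $S$ is an integral of traces of products of nuclear propagators, with total time at most $4t_{\rm m}$. The absolute weights sum to at most $\lambda\sinh(\lambda\varphi_1)\sinh^2(\lambda\varphi_2/2)=O(\lambda^4)$. Applying the bound (24) to each trace at fixed $\lambda$, and averaging over the sign of $u$, gives

$$
S=f(\lambda)-\chi(\lambda)u^2+O(\lambda^4u^4)
$$

with a continuous function $\chi=O(\lambda^4)$. We integrate with (1) and (3) for large $s$. The first term behaves as $s^{-1}$, provided the orientational average of $f(|\cos\Theta|)$ is nonzero. The rest is a constant times $s^{-3}$, plus $o(s^{-3})$. The contrast divided by the squared reduced amplitude thus again has a finite limit, which now depends on the pulse areas.

### C. Low Magnetic Fields

The central maximum was found to scale with the product $Bt_{12}$ [2]. We therefore let $t_{12}\to\infty$ at fixed $x_n=\gamma_nBt_{12}$, fixed pulses and fixed $s$.

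In this subsection we assume that the field gradient tensors of all nuclei in both wells have a joint probability density. This excludes the rigid rotation of a molecule with a sharp quadrupole splitting. The result is

$$
\frac{A(B)}{A(\infty)}\longrightarrow\Big\langle\,\overline{\prod_n\Phi_n(x_n)}\,\Big\rangle_s . \tag{25}
$$

For an integer spin, $\Phi$ is a constant in $(0,1]$. For a half-integer spin,

$$
\Phi(x)=\frac{2}{2I+1}\sum_{\alpha\beta}c_{\alpha\beta}^4
\Big[1-2\sin^2\vartheta_{\alpha\beta}\,\sin^2(\mu_\alpha x)\,\sin^2(\mu_\beta x)\Big]. \tag{26}
$$

Here $\alpha$ and $\beta$ label the zero-field doublets in the upper and the lower tunneling level. The field-independent numbers $c$, $\mu$ and $\vartheta$ are defined in the following derivation.

At zero field each nuclear Hamiltonian is almost surely that of an asymmetric top. For integer spin its levels are non-degenerate [17]. For half-integer spin it splits, in its principal axes, into two tridiagonal matrices that are exchanged by time reversal. Each has a simple spectrum, so the levels are exactly twofold.

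Let $P_\alpha$ project on a level. Degenerate perturbation theory gives, for one nucleus,

$$
e^{-iH_+\tau}=\sum_\alpha e^{-i\varepsilon_\alpha\tau}X_\alpha+O(t_{12}^{-1}),\qquad
X_\alpha=P_\alpha e^{ixP_\alpha I_zP_\alpha},
$$

and likewise for $H_-$. We insert these expressions into (8), whose trace is a product over the nuclei. The resulting terms have bounded coefficients and oscillate in $t_{12}$ with the frequencies

$$
\sum_n(\varepsilon_{\alpha_n}-\varepsilon_{\alpha_n'}+\varepsilon_{\beta_n}-\varepsilon_{\beta_n'}).
$$

For $u\ne0$ the $2N$ tensors entering $H_\pm$ have a joint density. At fixed shapes and orientations, each frequency is a linear form in their magnitudes. It therefore has a probability density, unless $\alpha_n=\alpha_n'$ and $\beta_n=\beta_n'$ for all $n$. By the Riemann–Lebesgue lemma only the latter terms survive the average. This proves (25) with

$$
\Phi=\frac{1}{2I+1}\sum_{\alpha\beta}{\rm Tr}\,X_\beta X_\alpha X_\beta^\dagger X_\alpha^\dagger .
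$$

The operator $I_z$ is odd under time reversal. Its expectation value in a non-degenerate level vanishes, so for integer spin $\Phi=(2I+1)^{-1}\sum_{\alpha\beta}|\langle\alpha|\beta\rangle|^4$.

For half-integer spin we choose in each doublet a state and its time reverse as the basis. Then $P_\alpha I_zP_\alpha=\mu_\alpha\,{\bf n}_\alpha\!\cdot\boldsymbol\sigma$, with a unit vector ${\bf n}_\alpha$ and $0\le\mu_\alpha\le I$. Time reversal also forces the overlap matrix of two doublets to be a number $c_{\alpha\beta}\ge0$ times an SU(2) matrix. Completeness gives $\sum_\beta c_{\alpha\beta}^2=1$.

Let $\vartheta_{\alpha\beta}$ be the angle between ${\bf n}_\alpha$ and the image of ${\bf n}_\beta$ under this SU(2) rotation. Equation (26) now follows from

$$
\tfrac12{\rm Tr}\,e^{i\theta'{\bf n}'\cdot\boldsymbol\sigma}e^{i\theta{\bf n}\cdot\boldsymbol\sigma}e^{-i\theta'{\bf n}'\cdot\boldsymbol\sigma}e^{-i\theta{\bf n}\cdot\boldsymbol\sigma}
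=1-2\,|{\bf n}\times{\bf n}'|^2\sin^2\theta\,\sin^2\theta' .
$$

Three consequences hold for any spin and any change of the field gradient.

1. Since $|\Phi(x)|\le\Phi(0)\le1$, the scaling curve has its global maximum at $B=0$, and this maximum does not exceed the saturation value.
2. The maximum is flat, with $1-\Phi(x)/\Phi(0)\le2(Ix)^4$. The sum of cosines used in Refs. [2,3] gives a parabolic maximum instead.
3. Integer spins produce no structure on the scale $Bt_{12}$, which answers in this limit a question left open in Ref. [2]. The assignment of the BK7 oscillations to $^{10}$B in Ref. [9] concerns the opposite regime, in which the quadrupole splitting is small compared with $1/t_{12}$.

Because (25) depends on $s$, curves taken at different delay times should be compared at equal reduced amplitude rather than at equal temperature.

### D. Relation to Experiment

Equations (19) and (23) account qualitatively for the two features reported for BAS [2]: the magnetic effect disappears faster than the echo, and a pattern in $B$ persists.

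To estimate the size of the decrease, we use the parameters fitted to the echo decay of BK7 in Ref. [10]. At short times they give

$$
s\simeq0.018\,\frac{k_{\rm B}T}{\hbar}\,k_T\,t_{12}^2,\qquad
k_T\simeq\big[4.66\times10^7\,(T/{\rm K})^3+2.9\times10^4\,(T/{\rm K})\big]\,{\rm s}^{-1}.
$$

For $t_{12}=1\,\mu$s this yields $s\simeq0.05$ at 20 mK and $s\simeq1.3$ at 56 mK. For a uniform coupling, (11) and (17) then give $\rho\simeq0.66$ and a reduction of $B_0$ by a factor 0.85. Spectral diffusion of the known strength thus lowers the high-field contrast by roughly one quarter between these temperatures.

This is an estimate with the parameters of a different glass, and we have not fitted the data of Ref. [2]. A quantitative test of (19) requires weak pulses and amplitudes on a common scale. For $^{27}$Al and $t_{{\rm p}2}=200$ ns, the fields must be well above 70 mT.

Where the contrast is of order one, the leading term of (23) is not accurate. If $\overline\delta(u)/u^2$ decreases with $u$, as it does for a simple saturation, the contrast falls more slowly than $B_0^2$. The reason is that $C/\langle u^2\rangle_s$ is the mean of $\overline\delta/u^2$ for a density that moves toward $u=0$ as $s$ grows. We have not established whether this accounts for the rather weak temperature dependence reported for Duran [2].

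An additional decay channel that is independent of $u$ and of the nuclear data would lower $\rho$ without changing $B_0$. Measurements of $B_0$ against the amplitude may therefore help to separate spectral diffusion from other decay mechanisms, such as those discussed in Refs. [2,18].

## V. Summary and Outlook

We have calculated the integrated two-pulse echo of tunneling systems that carry arbitrary quadrupolar nuclei and undergo spectral diffusion. Both influences enter through the asymmetry $\Delta/E$. Dephasing therefore leaves behind the nearly symmetric systems, which do not respond to the magnetic field.

For weak pulses and a uniform elastic coupling, the saturation field follows a universal function of the echo amplitude, with an exponent that rises from $1/3$ to $1$. At all fields the contrast finally vanishes as the square of the amplitude. A temperature dependence of the observed sign is thus a prediction of the quadrupole model. At low fields and long delay times the line shape is given exactly by (25) and (26).

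The most direct test would be a measurement of $B_0$ and of the saturated amplitude over a wide range of temperatures and delay times. With the relaxation of the resonant systems negligible, all points should fall on one curve. Its scale would give the mean square change of the quadrupole interaction in a tunneling event.
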